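\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Sharp thresholds for NLS with data in $L^p$]{Sharp thresholds for decay and well-posedness of gauge-invariant nonlinear Schr\"odinger equations with data in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger equation with nonlinearity $\pm|u|^{\A-1}u$ and data in unweighted Lebesgue spaces. The existing theory stops at the Strauss exponent and at $p=(\A+1)/\A$. Gauge invariance is known to remove these barriers for weighted data and for the one dimensional cubic equation. We prove that otherwise they are real. First, in every dimension and for all short-range powers below the Strauss exponent, the linear decay rate fails for generic, arbitrarily small data with any number of derivatives in $L^1$. Second, in one dimension and above the Strauss exponent, we find the exact decay exponent of small solutions in $L^r$: it is $\min\{\frac12-\frac1r,\frac{\A-3}2\}$. In particular the $t^{-1/2}$ dispersive estimate holds for $4<\A<5$ and fails for $3<\A<4$. Third, below the Strauss exponent the flow is discontinuous from the scale-critical Lebesgue space, and from some subcritical ones, even into distributions. The main tool is a factorization of an arbitrary quadratic chirp into boundedly many free waves of small Wiener norm.
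\end{abstract}
\maketitle

\section{Introduction}
We consider the Cauchy problem
\begin{equation}\label{NLS}
iu_t+\Delta u+\lambda N(u)=0,\qquad u|_{t=0}=\phi,\qquad N(u)=|u|^{\A-1}u,
\end{equation}
on $\R^d$, where $\lambda=\pm1$ and $1<\A<1+4/d$. Each $\phi\in H^1$ gives a unique global solution. Its $L^2$ norm is conserved, and its $H^1$ norm is bounded in terms of that of $\phi$ (see \cite{Caz}). All solutions below are of this kind.

The free propagator $U(t)=e^{it\Delta}$ satisfies
\begin{equation}\label{decay}
\|U(t)\phi\|_{L^{p'}}\le C|t|^{-\sigma(p)}\|\phi\|_{L^p},\qquad \sigma(p)=d\Big(\frac1p-\frac12\Big),\quad 1\le p\le2 .
\end{equation}
Hyakuna \cite{H} regarded \eqref{decay} as a Hausdorff--Young inequality and asked whether the nonlinear flow obeys it as well. Following Zhou \cite{Zhou}, he looked for solutions such that $U(-t)u(t)$ stays in $L^p$, a property called twisted persistence. To describe what is known, put
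\[
p_c=\frac{d(\A-1)}2,\qquad \gamma=\sigma\Big(\frac{\A+1}{\A}\Big)=\frac{d(\A-1)}{2(\A+1)} .
\]
The space $L^{p_c}$ is scale invariant. The \emph{Strauss exponent} $\A_S$ is the value of $\A>1$ at which $\A\gamma=1$. It equals $(3+\sqrt{17})/2$, $1+\sqrt2$ and $2$ for $d=1,2,3$, and it always lies between $1+2/d$ and $1+4/d$.

\medskip
\noindent\textbf{Proposition A.}
\begin{enumerate}
\item[(i)] (Strauss \cite{Strauss}) \textit{If $\A>\A_S$ and $\phi$ is small in $L^{(\A+1)/\A}\cap H^1$, then}
\begin{equation}\label{Strauss}
\|u(t)\|_{L^{\A+1}}\le C(1+|t|)^{-\gamma}\|\phi\|_{L^{(\A+1)/\A}\cap H^1}.
\end{equation}
\item[(ii)] (Hyakuna \cite{H}) \textit{If $d=1$, $4<\A<5$, $p=p_c$ and $\phi$ is small in $L^p$, then $U(-t)u(t)$ is bounded in $L^p$, so that $\|u(t)\|_{L^{p'}}=O(|t|^{-\sigma(p)})$.}
\item[(iii)] (Hyakuna \cite{H}) \textit{If $d=1$, $1<\A\le3$ and $(\A+1)/\A<p\le2$, then \eqref{NLS} is locally well posed in $L^p$ with twisted persistence.}
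\item[(iv)] (Zhou \cite{Zhou}) \textit{If $d=1$ and $\A=3$, the conclusion of {\rm(iii)} holds for all $1<p<2$.}
\end{enumerate}
\medskip

See also \cite{Kato,CVV} for $L^p$ data above the Strauss exponent, and \cite{FKVZ,FSZ} for decay without weights when $\A\ge1+4/d$.

The proofs of (i)--(iii) ignore the phase of $N(u)$. They apply equally to $|u|^\A$, for which $\A_S$ is known to be a threshold for scattering \cite{MS}. One could expect much more from the gauge-invariant equation. Scaling only asks for $p\ge p_c$, and $p_c>1$ in the whole short range $\A>1+2/d$. Small data with spatial weights do scatter below $\A_S$, and in the whole short range if $d\le2$ \cite{GOV,NO}; see \cite{SW,GSWY} for recent work in weighted spaces. In one dimension, small weighted solutions decay like $t^{-1/2}$ even for $\A=3$ \cite{HN}. Statement (iv) crosses the line $p=(\A+1)/\A$, and the cubic flow is continuous on $H^s(\R)$ for all $s>-1/2$ \cite{HKV}. Finally, solitons are no obstacle. They rule out \eqref{Strauss} when $\lambda=1$ and $\A<\A_S$, but they are small in $L^p$ only for $p>p_c$, and they do not exist when $\lambda=-1$.

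The purpose of this paper is to show that this expectation is false. Without weights, and apart from the cubic equation, gauge invariance does not move the thresholds. This is so for both signs of $\lambda$, and for data that are small in $L^1$ together with any number of derivatives. As far as we know, no such obstruction was known for \eqref{NLS}.

\bigskip
\noindent\textit{List of notation.}
\begin{itemize}
\item $\la t\ra=(1+t^2)^{1/2}$, $a_+=\max\{a,0\}$ and $|x|_\infty=\max_h|x_h|$. We write $\la f,g\ra=\int f\bar g\,dx$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$.
\item $k\ge d+1$ is an arbitrary fixed integer. The Sobolev space $W^{k,1}$ is contained in $H^1$ and in every $L^p$.
\item A property holds for \emph{generic} $\phi\in W^{k,1}$ if it holds on a dense $G_\delta$ subset. Such a set contains data of arbitrarily small norm.
\item $\omega=1-\A\gamma$, so that $\omega>0$ exactly when $\A<\A_S$. Also $\sigma_c=\frac2{\A-1}-\frac d2$, which equals $\sigma(p_c)$ when $p_c\ge1$. One checks that
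\begin{equation}\label{ident}
\omega-\gamma=1-\frac{d(\A-1)}2,\qquad \sigma_c=\gamma+\frac{2\omega}{\A-1}.
\end{equation}
\item $X\lesssim Y$ means $X\le CY$, and $X\lessapprox Y$ means $X\le C(\log T)^CY$. Here $C$ does not depend on the large parameters $T$ and $L$.
\end{itemize}

\begin{thm}[Failure of linear decay below the Strauss exponent]\label{T1}
Let $d\ge1$, $\lambda=\pm1$ and $1+2/d<\A<\A_S$.
\begin{enumerate}
\item[(i)] There are Schwartz data $\phi_n\to0$ in $W^{k,1}$ and times $t_n\to\infty$ such that the corresponding solutions satisfy
\[
\frac{t_n^{\gamma}\,\|u_n(t_n)\|_{L^{\A+1}}}{\|\phi_n\|_{W^{k,1}}}\longrightarrow\infty .
\]
\item[(ii)] For generic $\phi\in W^{k,1}$ and every $1\le p\le p_c$,
\[
\limsup_{t\to\infty}t^{\sigma(p)}\|u(t)\|_{L^{p'}}=\infty,\quad\text{and hence}\quad \sup_{t>0}\|U(-t)u(t)\|_{L^p}=\infty .
\]
If $d=1$, this holds for every $1\le p\le(\A+1)/\A$.
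\end{enumerate}
\end{thm}

Above the Strauss exponent the linear rate can still fail. In one dimension we determine the true rate.

\begin{thm}[Exact decay rate in one dimension]\label{T2}
Let $d=1$, $\lambda=\pm1$ and $2\le r\le\infty$.
\begin{enumerate}
\item[(i)] If $\A_S<\A<5$ and $\phi$ is small in $L^1\cap H^1$, then for $t\ge2$
\[
\|u(t)\|_{L^r}\le C\,t^{-\min\{\frac12-\frac1r,\ \frac{\A-3}2\}}\|\phi\|_{L^1\cap H^1},
\]
with an additional factor $\log t$ if the two exponents coincide.
\item[(ii)] If $\A_S\le\A<4$, then for generic $\phi\in W^{k,1}$ and every $b>\frac{\A-3}2$,
\[
\limsup_{t\to\infty}t^b\|u(t)\|_{L^r}=\infty .
\]
\end{enumerate}
\end{thm}

Part (i) is a short consequence of \eqref{Strauss}; the new statement is (ii). By Theorems \ref{T1} and \ref{T2}, the bound $\|u(t)\|_{L^\infty(\R)}=O(t^{-1/2})$ for small data in $L^1\cap H^1$ is true for $4<\A<5$ and false for $3<\A<4$.

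Our last theorem concerns the local theory.

\begin{thm}[Ill-posedness in $L^p$]\label{T3}
Let $d\ge1$, $\lambda=\pm1$, $1<\A<\A_S$ and $\A\ne3$.
\begin{enumerate}
\item[(i)] If $1\le p<(\A+1)/\A$, there are Schwartz data $\phi_n\to0$ in $L^p$ and times $t_n\to0^+$ such that
\[
t_n^{\sigma(p)}\|u_n(t_n)\|_{L^{p'}}\to\infty,\quad\text{and hence}\quad\|U(-t_n)u_n(t_n)\|_{L^p}\to\infty .
\]
\item[(ii)] If $p\ge1$ and $\sigma(p)>1/\A$, there are a fixed $\Gamma\in C_c^\infty(\R^d)$, Schwartz data $\phi_n\to0$ in $L^p$ and times $t_n\to0^+$ such that $|\la u_n(t_n),\Gamma\ra|\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not decide the borderline cases $\A=\A_S$ in Theorem \ref{T1} and $\frac12-\frac1r=\frac{\A-3}2$ in Theorem \ref{T2}. We also do not prove that small solutions fail to scatter in $L^2$. What fails is the linear decay rate, and scattering in the sense of \cite{H}, namely convergence of $U(-t)u(t)$ in $L^p$.
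\end{rem}

\noindent\textbf{Other related results.}
Part (i) of Theorem \ref{T3} shows that the bound on $p$ in Proposition A (iii) cannot be lowered for any $1<\A<3$. Thus Zhou's theorem is an isolated phenomenon. Part (ii) has the following special cases.

\begin{cor}\label{C1}
For no $t_0>0$ is the map $\phi\mapsto u$, defined on Schwartz data, continuous at $0$ from $L^p$ into $C([0,t_0];\mathcal D')$ in either of the following cases:
\begin{enumerate}
\item[(i)] $1+2/d<\A<\A_S$ and $p=p_c$;
\item[(ii)] $\max\{1,2/d\}<\A<1+2/d$ and $p=1$.
\end{enumerate}
\end{cor}

In case (ii) the space $L^1$ is subcritical for scaling, and the equation with data $\delta_0$ is solvable. The known ill-posedness for data $\delta_0$ \cite{KPV} concerns $\A\ge1+2/d$.

\medskip
\noindent\textbf{Strategy.}
Let $\phi$ be bounded in $W^{k,1}$ and $w=U(t)\phi$. By \eqref{decay}, the Duhamel integral of $N(w)$ over $t\sim T$ has $L^2$ norm $O(T^{\omega-\gamma})$. If $\phi$ is localized, then $N(w)$ carries the same phase $e^{i|x|^2/4t}$ as $w$, and this integral disperses like $w$. This is how gauge invariance helps in weighted spaces.

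We show that, without localization, a fraction $T^{-\eta}$ of this integral can be given a quite different phase, for any $\eta>0$. It can be made to converge to a point at time $2T$, or not to oscillate at all, as for the nonlinearity $|u|^\A$. Since $\A$ is not an odd integer, $N$ applied to a sum of waves contains products of arbitrarily many of them. In such a product the phases add up, while the cost is only the \emph{sum} of the $L^1$ norms of the data. So we need to factor the desired chirp into boundedly many free waves, each with small $L^1$ norm at $t=0$. We do this by expanding its phase in base $m$ digits, with $m$ a very small power of $T$.

The underlying fact that non-analytic functions do not operate on the Wiener algebra goes back to Helson, Kahane, Katznelson and Rudin \cite{HKKR}. It was applied to modulation spaces and power nonlinearities in \cite{BR}. Those results concern functions of $x$ alone, whereas here each factor must solve the free equation and the product must be resonant. Expansions in several independent phases are familiar from nonlinear geometric optics \cite{CDS}, and the focusing of a chirp is the mechanism of dispersive blow-up \cite{BS}.

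\section{Key estimates}
This section deals only with the free equation.

\subsection{Factorization of a chirp}
For $f(y)=\int e^{i\xi\cdot y}\,d\mu(\xi)$, with $\mu$ a finite measure, let $\|f\|_A=|\mu|(\R^d)$. This is an algebra norm which dominates the $L^\infty$ norm. It is invariant under translations, dilations, modulations and $U(s)$. From
\[
|e^{-is|\xi+\xi'|^2}-e^{-is|\xi'|^2}|\le|s|(2|\xi\cdot\xi'|+|\xi|^2)
\]
we get
\begin{equation}\label{comm}
\|U(s)(fF)-f\,U(s)F\|_A\le|s|\sum_{h=1}^d\big(2\|\partial_hf\|_A\|\partial_hF\|_A+\|\partial_h^2f\|_A\|F\|_A\big).
\end{equation}

\begin{lem}\label{factor}
Let $\Psi$ be a smooth real function near $s=0$, and let $0<\delta<1$. There is an integer $n$ such that for all large $L$ one can find Schwartz functions $f_*,f_1^\pm,\dots,f_n^\pm$ on $\R^d$ with the following properties.
\begin{enumerate}
\item[(i)] Each of them satisfies $\|y^\beta\partial^{\beta'}f\|_A\le C_{\beta,\beta'}L^{|\beta|+|\beta'|+\delta}$ for all multi-indices $\beta,\beta'$.
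\item[(ii)] Let $v_*=U(s)f_*$ and $v_j^\pm=U(s)f_j^\pm$. As $L\to\infty$, uniformly on
\[
\Omega_L=\{(s,y):|s|\le L^{-\delta},\ |y|_\infty\le L/4\},
\]
we have $v_*=1+o(1)$, $|v_j^\pm|\le1+o(1)$ and
\[
\prod_{j=1}^nv_j^+\overline{v_j^-}=W(s,y)\,e^{i\Psi(s)|y|^2}+o(1).
\]
Here $0\le W\le1$, and $\int_{|y|_\infty\le L/8}W(s,y)\,dy\ge(L/8)^d$ for every $|s|\le L^{-\delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1. Reduction to functions of one variable.}
Fix an integer $D$ with $\delta(D-1)>2$. Let $P(s,Y)$ be $Y^2$ times the Taylor polynomial of $\Psi$ of degree $D-2$. On $\Omega_L$,
\[
\Psi(s)|y|^2=\sum_{h=1}^dL^2P(s,y_h/L)+o(1).
\]
By the Vandermonde determinant, the powers $(Y-2\nu s)^l$ with $\nu=0,\dots,l$ span the homogeneous polynomials of degree $l$ in $(s,Y)$. Hence $P(s,Y)=\sum_{\nu=0}^DP_\nu(Y-2\nu s+\frac12)$, with real polynomials $P_\nu$ of degree at most $D$ that do not depend on $L$. Thus on $\Omega_L$
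\begin{equation}\label{ridge}
\Psi(s)|y|^2=\sum_{h=1}^d\sum_{\nu=0}^DL^2P_\nu(X_{h,\nu}/L)+o(1),
\end{equation}
where $X_{h,\nu}=y_h-2\nu Ls+L/2\in(0,L)$.

\textbf{Step 2. Expansion in digits.}
Fix an integer $I$ with $(I-1)\delta>2(D+2)$, and let $m=\lceil L^{1/(I-1)}\rceil$. For large $L$,
\[
L\le m^{I-1}\le2L,\qquad m^{D+2}\le L^{\delta/2}.
\]
For $1\le l\le I$ put $\ell_l=Lm^{-l}$, so that $\ell_l\ge1/(2m)$. Let $a_l(X)\in\{0,\dots,m-1\}$ be the residue of $\lfloor X/\ell_l\rfloor$ modulo $m$. If $0\le X<L$, these are the first $I$ digits of $X/L$. So $Z=\sum_la_l(X)m^{-l}$ satisfies $|X/L-Z|\le m^{-I}\le1/(mL)$, and Taylor's formula gives
\[
L^2P_\nu(X/L)=LP_\nu'(Z)\,X+L^2\big(P_\nu(Z)-ZP_\nu'(Z)\big)+O(m^{-2}).
\]
Expand $P_\nu'(Z)$ and $P_\nu(Z)-ZP_\nu'(Z)$ into monomials in the variables $a_lm^{-l}$. Group these monomials according to the set $S\subset\{1,\dots,I\}$ of indices that occur in them; note that $|S|\le D$. With $a_S=(a_l)_{l\in S}$ we obtain
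\begin{equation}\label{digits}
L^2P_\nu(X/L)=\sum_{|S|\le D}\big[\zeta_{\nu,S}(a_S(X))\,X+c_{\nu,S}(a_S(X))\big]+o(1),
\end{equation}
with real functions $\zeta_{\nu,S}$ and $c_{\nu,S}$ on $\{0,\dots,m-1\}^S$.

Let $\ell_S=\min_{l\in S}\ell_l$ and $\ell_\emptyset=\ell_1$. Every variable satisfies $a_lm^{-l}\le m^{1-l}\le1$, and every monomial in a nonempty group $S$ contains the variable with the largest index in $S$. Therefore
\begin{equation}\label{slow}
|\zeta_{\nu,S}|\lesssim m\,\ell_S\le L .
\end{equation}
This is the key point: the frequency $\zeta_{\nu,S}$ is hardly larger than the length of the intervals on which it is constant. These intervals therefore move very little, relative to their length, in time $L^{-\delta}$.

\textbf{Step 3. One pair of waves for each term of \eqref{digits}.}
Let $\e_0=1/(16(D+1)I)$. Choose $\chi\in C_c^\infty((0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[\e_0,1-\e_0]$. For $a\in\{0,\dots,m-1\}$ set
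\[
\chi_{l,a}(X)=\sum_{j\in\Z}\chi(X/\ell_l-a-mj).
\]
This periodic function vanishes unless $a_l(X)=a$. Its Fourier coefficient at the frequency $2\pi j/(m\ell_l)$ has modulus $m^{-1}|\hat\chi(2\pi j/m)|$. Hence $\|\partial^M\chi_{l,a}\|_A\le C_M\ell_l^{-M}$ for all $M\ge0$. For $a\in\{0,\dots,m-1\}^S$ let $\chi_{S,a}=\prod_{l\in S}\chi_{l,a_l}$, the empty product being $1$. Then $\|\partial^M\chi_{S,a}\|_A\le C_M\ell_S^{-M}$.

Fix $\nu$ and $S$, write $\zeta=\zeta_{\nu,S}$ and $c=c_{\nu,S}$, and define
\[
F^+_{\nu,S}=\sum_a\chi_{S,a}(X)\,e^{i\zeta(a)X/2+ic(a)},\qquad F^-_{\nu,S}=\sum_a\chi_{S,a}(X)\,e^{-i\zeta(a)X/2}.
\]
Each sum has at most $m^D$ terms, so
\begin{equation}\label{FA}
\|\partial^MF_{\nu,S}^\pm\|_A\le C_Mm^DL^M .
\end{equation}
By \eqref{comm} in one dimension, \eqref{slow} and $\ell_S\ge1/(2m)$, uniformly in $X$,
\[
U(s)\big[\chi_{S,a}e^{\pm i\zeta(a)X/2}\big]=\chi_{S,a}\,e^{\pm i\zeta(a)X/2-i\zeta(a)^2s/4}+O(|s|m^2).
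\]
For $|s|\le L^{-\delta}$ the sum of these errors over $a$ is $O(L^{-\delta}m^{D+2})=o(1)$. At a given point $X$, only the main term with $a=a_S(X)$ can be nonzero. Let $\chi_S=\sum_a\chi_{S,a}$, which takes values in $[0,1]$. We conclude that $|U(s)F^\pm_{\nu,S}|\le1+o(1)$ and
\begin{equation}\label{pair}
U(s)F_{\nu,S}^+\;\overline{U(s)F_{\nu,S}^-}=\chi_S(X)^2\,e^{i[\zeta(a_S(X))X+c(a_S(X))]}+o(1),
\end{equation}
because the two factors $e^{-i\zeta^2s/4}$ cancel.

\textbf{Step 4. Conclusion.}
Let $f_*(y)=\chi_0(y/L)$, where $\chi_0\in C_c^\infty(\R^d)$ equals $1$ for $|y|_\infty\le1$. Enumerate the triples $(h,\nu,S)$ by $j=1,\dots,n$. Their number does not depend on $L$. Put
\[
f_j^\pm(y)=f_*(y)\,e^{i\nu Ly_h}F^\pm_{\nu,S}(y_h+L/2).
\]
Property (i) follows from \eqref{FA}. By \eqref{comm} and \eqref{FA}, commuting $U(s)$ with $f_*$ costs $O(L^{-\delta}m^D)=o(1)$. Together with Galilean invariance, this shows that on $\Omega_L$ we have $v_*=1+o(1)$ and
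\[
v_j^\pm=e^{i\nu Ly_h-i\nu^2L^2s}\,\big(U(s)F_{\nu,S}^\pm\big)(X_{h,\nu})+o(1).
\]
The exponential cancels in $v_j^+\overline{v_j^-}$. Now multiply the identities \eqref{pair} and use \eqref{digits} and \eqref{ridge}. This gives the formula in (ii) with $W=\prod_{h,\nu,S}\chi_S(X_{h,\nu})^2$.

Finally, $W=1$ if all the numbers $X_{h,\nu}/\ell_l$ are at distance at least $\e_0$ from $\Z$. For fixed $s$ and $h$, this excludes a set of $y_h\in[-L/8,L/8]$ of measure at most $2\e_0(D+1)IL=L/8$. The lower bound for the integral of $W$ follows.
\end{proof}

\subsection{The first Picard iterate}
Fix an even function $\Gamma\in C_c^\infty((-\frac15,\frac15)^d)$ with $\Gamma\ge0$ and $\Gamma=1$ on $[-\frac16,\frac16]^d$. For large $T$ we use two test functions, defined by
\[
\widehat{G_1}(\xi)=\Gamma(2\xi),\qquad G_2(x)=T^{-d/2}\Gamma(x/T).
\]
Let $G$ be one of them, and let $g(t)=U(t-2T)G$. For $0\le t\le2T$, $2\le r\le\infty$ and $M\in\mathbb N$,
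\begin{equation}\label{gbound}
\|g(t)\|_{L^r}\lesssim\la2T-t\ra^{-d(\frac12-\frac1r)},\qquad\big\||x|^Mg(t)\big\|_{L^2}\le C_MT^M .
\end{equation}
The second bound follows from $xU(t)=U(t)(x-2it\nabla)$. Moreover, for $T/2\le t\le3T/2$,
\begin{equation}\label{g0}
\|g(t)-g^0(t)\|_{L^2}\lesssim T^{-1},
\end{equation}
where $g^0=G_2$ if $G=G_2$, and
\[
g^0(t,x)=\big(4\pi i(t-2T)\big)^{-d/2}e^{\frac{i|x|^2}{4(t-2T)}}\,\Gamma\Big(\frac x{t-2T}\Big)\qquad\text{if }G=G_1 .
\]
Indeed, the error is $O(T\|\Delta G_2\|_{L^2})$ in the first case. In the second it is $O(T^{-1}\||x|^2G_1\|_{L^2})$, by the explicit kernel of $U(t)$.

\begin{prop}\label{first}
Suppose that $\A>1$ is not an odd integer. Let $\eta>0$ and $G\in\{G_1,G_2\}$. For all large $T$ there is a Schwartz function $\phi$ with $\|\phi\|_{W^{k,1}}\le1$ and
\[
\Big|\int_0^{2T}\big\la N(U(t)\phi),g(t)\big\ra\,dt\Big|\ge T^{\omega-\gamma-\eta}.
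\]
\end{prop}

\begin{proof}
Let $\delta>0$ be small in terms of $\eta$, $k$ and $\A$.

\textbf{Step 1. The waves.}
Put $L=\sqrt T$, $s=1-T/t$ and $y=Lx/t$. Let
\[
\Psi(s)=\frac1{2(2s-1)}\ \text{ if }G=G_1,\qquad\Psi(s)=-\frac1{4(1-s)}\ \text{ if }G=G_2 .
\]
A direct computation shows that $|x|^2/4t+\Psi(s)|y|^2$ equals $|x|^2/4(t-2T)$ in the first case and $0$ in the second. Up to a constant, this is the phase of $g^0$.

Apply Lemma \ref{factor}. To each of the resulting functions $f$, with $v=U(s)f$, associate its pseudoconformal image
\[
w(t,x)=t^{-d/2}e^{i|x|^2/4t}\,v(s,y).
\]
A plane wave $v=e^{i\xi\cdot y-i|\xi|^2s}$ is mapped to $t^{-d/2}e^{-i|\xi|^2}e^{i|x+2L\xi|^2/4t}$. Hence $w=U(t)\phi$ with $\phi(x)=C_dL^{-d}\,\widehat{U(1)f}(-x/2L)$. By Lemma \ref{factor} (i),
\[
\|\partial^\beta\phi\|_{L^1}\lesssim L^{-|\beta|}\|y^\beta U(1)f\|_A=L^{-|\beta|}\|(y-2i\nabla)^\beta f\|_A\lesssim L^\delta .
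\]
We denote these free waves by $w_*$ and $w_j^\pm$, $1\le j\le n$.

We add one fast wave, which will confine the interaction to times near $T$. Let $V=T^{2\delta}$, and let $w_0^+=w_0^-$ be the free wave with data $e^{iVx_1}e^{-|x+2VTe_1|^2/4}$. Then
\begin{equation}\label{gate}
|w_0^\pm(t,x)|=\la t\ra^{-d/2}\exp\Big(-\frac{|x-2V(t-T)e_1|^2}{4\la t\ra^2}\Big).
\end{equation}
For $\theta=(\theta_j^\pm)_{0\le j\le n}\in(\R/2\pi\Z)^{2n+2}$ and a small constant $\kappa>0$, set
\[
w_\theta=w_*+\kappa\sum_{j=0}^n\big(e^{i\theta_j^+}w_j^++e^{i\theta_j^-}w_j^-\big).
\]
This is a free wave whose data have $W^{k,1}$ norm $O(T^{2k\delta})$. Consider the Fourier coefficient
\[
\mathcal N(t,x)=(2\pi)^{-2n-2}\int N(w_\theta(t,x))\,e^{-i\sum_{j=0}^n(\theta_j^+-\theta_j^-)}\,d\theta .
\]
We claim that
\begin{equation}\label{claim}
\Big|\int_0^{2T}\la\mathcal N(t),g(t)\ra\,dt\Big|\gtrsim T^{\omega-\gamma-2\delta}.
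\end{equation}
Then the same bound holds with $N(w_\theta)$ in place of $\mathcal N$, for some $\theta$. Dividing the data by their norm loses a factor $O(T^{2k\A\delta})$, and the proposition follows.

\textbf{Step 2. Times far from $T$.}
If the term containing $\theta_0^+$ is deleted from $w_\theta$, the Fourier coefficient becomes zero. So $|\mathcal N|\lesssim T^{2k\A\delta}|w_0^+|$ everywhere. Let $t\in[0,2T]$ and $|t-T|>T^{1-\delta}$. By \eqref{gate}, $|w_0^+|\le\exp(-cT^{2\delta})$ for $|x|\le T^{1+\delta}$. By \eqref{gbound}, the $L^2$ norm of $g(t)$ on $|x|>T^{1+\delta}$ is $O(T^{-\delta M})$ for every $M$. These times therefore contribute less than any negative power of $T$.

\textbf{Step 3. Times near $T$.}
Let $|t-T|\le T^{1-\delta}$. By \eqref{decay}, $\|\mathcal N(t)\|_{L^2}\lesssim T^{2k\A\delta-d(\A-1)/2}$. By \eqref{g0} and \eqref{ident}, replacing $g$ by $g^0$ changes the integral by $O(T^{\omega-\gamma-1+2k\A\delta})$, which is negligible. For these times $g^0$ is supported in
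\[
\Omega=\{|t-T|\le T^{1-\delta},\ |x|_\infty\le t/4\},
\]
and $(t,x)\in\Omega$ implies $(s,y)\in\Omega_L$. Also $|g^0|\lesssim T^{-d/2}$ on $\Omega$, and $|g^0|\gtrsim T^{-d/2}$ when $|x|_\infty\le t/8$.

On $\Omega$ the quotients $q_j^\pm=w_j^\pm/w_*$, $0\le j\le n$, have modulus at most $2$. Write $w_\theta=w_*(1+z)$. For small $\kappa$ we have $|z|\le1/2$ and
\[
N(w_\theta)=N(w_*)\sum_{l,l'\ge0}\binom{(\A+1)/2}{l}\binom{(\A-1)/2}{l'}z^l\bar z^{l'} .
\]
Expand $z^l\bar z^{l'}$ and integrate in $\theta$. Each surviving monomial is $\prod_{j=0}^nq_j^+\overline{q_j^-}$ times a product of powers of the $|q_j^\pm|^2$. Hence
\[
\mathcal N=N(w_*)\,\kappa^{2n+2}B\prod_{j=0}^nq_j^+\overline{q_j^-},
\]
where $B$ is a convergent power series in the variables $\kappa^2|q_j^\pm|^2$ with real coefficients. Its constant term is
\[
((n+1)!)^2\binom{(\A+1)/2}{n+1}\binom{(\A-1)/2}{n+1}.
\]
This is not zero, since $\A$ is not an odd integer. Fix $\kappa$, independently of $T$, so small that $B$ has constant sign and $|B|\sim1$.

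By Lemma \ref{factor} (ii) and the choice of $\Psi$, all the phases cancel. There is a constant $c_0$ of modulus one such that on $\Omega$
\[
\mathcal N\,\overline{g^0}=c_0\,\kappa^{2n+2}\,t^{-\A d/2}\,|B|\,|g^0|\,|q_0^+|^2\,\big(W(s,y)+o(1)\big).
\]
By \eqref{gate}, $\iint_\Omega|q_0^+|^2\,dx\,dt\lesssim T^{d+1}/V$, and $|q_0^+|\gtrsim1$ when $|t-T|\le T/V$ and $|x|_\infty\le t/8$. For each $t$, the integral of $W$ over $|x|_\infty\le t/8$ is $\gtrsim T^d$. Therefore
\[
\Big|\iint_\Omega\mathcal N\,\overline{g^0}\,dx\,dt\Big|\gtrsim T^{-\A d/2}\,T^{-d/2}\,T^{d+1}/V=T^{\omega-\gamma-2\delta}.
\]
This proves \eqref{claim}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}
\subsection{From the first iterate to the solution}
In this subsection and the next we assume that
\begin{equation}\label{range}
\A\ne3,\qquad\text{and either}\quad\A<\A_S\quad\text{or}\quad d=1,\ \A<4 .
\end{equation}
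Then $\A$ is not an odd integer, $0<\gamma<1$ and $(\A+1)\gamma<2$. Define
\begin{gather*}
\tau=1-\min\Big\{\frac12,\frac{1-\gamma}{\A\gamma}\Big\}\in\Big[\frac12,1\Big),\qquad
\varrho=\max\{0,\ \tau\omega,\ \omega-(1-\tau)\gamma\},\\
\mu_0=\frac1\A\Big(\varrho+\frac{\omega_+}{\A-1}\Big).
\end{gather*}
If $d=1$, then $\tau=1/2$. In all cases $\varrho\le\omega_+$, with strict inequality if $\omega>0$. Consequently
\begin{equation}\label{mu0}
\mu_0\ge\frac\varrho{\A-1},\qquad\mu_0=0\ \text{ if }\omega\le0,\qquad\mu_0<\frac\omega{\A-1}\ \text{ if }\omega>0 .
\end{equation}

\begin{prop}\label{main}
Let $\mu>\mu_0$, $\eta>0$ and $G\in\{G_1,G_2\}$. For all large $T$ there is a Schwartz function $\phi$ with $\|\phi\|_{W^{k,1}}\le T^{-\mu}$ whose solution satisfies
\[
|\la u(2T),G\ra|\ge T^{\omega-\gamma-\A\mu-\eta}.
\]
\end{prop}

\begin{proof}
Let $\|\psi\|_{W^{k,1}}\le1$ and $\frac12T^{-\mu}\le\e\le T^{-\mu}$. Let $u=u^\e$ be the solution with data $\e\psi$. Put $w=\e U(t)\psi$ and $z=u-w$. Then
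\begin{equation}\label{wbound}
\|w(t)\|_{L^r}\lesssim\e\la t\ra^{-d(\frac12-\frac1r)}\quad(2\le r\le\infty),\qquad\|z(t)\|_{L^2}\lesssim\e,
\end{equation}
the second bound by conservation of mass.

\textbf{Step 1. A bound for $z$.}
Let $q=2/\gamma$, so that $(q,\A+1)$ is a Strichartz admissible pair. For a function $f$ on $[0,2T]$, let $\|f\|_*$ be the infimum of all $M\ge0$ such that
\[
|f(t)|\le M\la t\ra^{-\gamma}+h(t)\quad\text{for some }h\ge0\text{ with }\|h\|_{L^q(0,2T)}\le MT^{-\tau\gamma}.
\]
This is a norm, and it is monotone in $|f|$. Let $\mathcal Kf(t)=\int_0^t(t-s)^{-\gamma}f(s)\,ds$. For $1\le T'\le2T$ we have the elementary bound
\begin{equation}\label{K1}
\mathcal K\big(1_{[0,T']}\la\cdot\ra^{-\A\gamma}\big)(t)\lesssim\la t\ra^{-\gamma}\int_0^{2T'}\la s\ra^{-\A\gamma}ds\lessapprox(T')^{\omega_+}\la t\ra^{-\gamma}.
\end{equation}
If $h$ is as above, the Hardy--Littlewood--Sobolev and H\"older inequalities give
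\[
\|\mathcal K(h^\A)\|_{L^q}\lesssim\|h^\A\|_{L^{q'}}\lesssim T^{1-(\A+1)\gamma/2-\A\tau\gamma}M^\A\le T^{\omega}M^\A\,T^{-\tau\gamma},
\]
where the last step uses $\tau\ge1/2$. Thus
\begin{equation}\label{K2}
\|\mathcal K(|f|^\A)\|_*\lessapprox T^{\omega_+}\|f\|_*^\A .
\end{equation}

Let $E(t)=\|z(t)\|_{L^{\A+1}}$. According to whether $|z|\le|w|$ or not, write $N(u)=F_0+F_1$ with $|F_0|\lesssim|w|^\A$ and $|F_1|\lesssim|z|^\A$. We estimate three parts of the Duhamel formula for $z$ in $L^{\A+1}$.
\begin{itemize}
\item By \eqref{decay}, the part due to $F_1$ is $\lesssim\mathcal K(E^\A)$.
\item By \eqref{decay}, \eqref{wbound} and \eqref{K1}, the part due to $F_0$ on $[0,T^\tau]$ is $\lessapprox\e^\A T^{\tau\omega_+}\la t\ra^{-\gamma}$.
\item By the Strichartz inequality, \eqref{wbound} and \eqref{ident}, the part due to $F_0$ on $[T^\tau,2T]$ has $L^q_t$ norm
\[
\lesssim\int_{T^\tau}^{2T}\|w\|_{L^{2\A}}^\A dt\lessapprox\e^\A T^{\max\{\tau(\omega-\gamma),\,\omega-\gamma\}}\le\e^\A T^\varrho\,T^{-\tau\gamma}.
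\]
\end{itemize}
So $M(t)=\|1_{[0,t]}E\|_*$ satisfies
\[
M(t)\lessapprox\e^\A T^\varrho+T^{\omega_+}M(t)^\A,\qquad0\le t\le2T .
\]
The function $M$ is continuous because $E$ is bounded, and $M(0)=0$. Moreover
\[
T^{\omega_+}(\e^\A T^\varrho)^{\A-1}\le T^{-\A(\A-1)(\mu-\mu_0)}.
\]
For large $T$, a continuity argument gives $\|E\|_*\lessapprox\e^\A T^\varrho$. Since $(\A-1)\mu>\varrho$ by \eqref{mu0}, there is $c>0$, depending only on $d$, $\A$ and $\mu$, such that
\begin{equation}\label{Ebound}
\|E\|_*\lesssim\e\,T^{-c}.
\end{equation}

\textbf{Step 2. Pairing with $g$.}
We claim that there is $\vartheta=\vartheta(d,\A)>0$ with the following property. If $\|f(t)\|_{L^2}\lesssim\e$ and the function $t\mapsto\|f(t)\|_{L^{\A+1}}$ has $*$-norm less than $M$, then
\begin{equation}\label{pairing}
\int_0^{2T}\!\!\int|f|^\A|g|\,dx\,dt\lessapprox(M/\e)^\vartheta\,\e^\A\,T^{\omega-\gamma}.
\end{equation}
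Write $\|f(t)\|_{L^{\A+1}}\le M\la t\ra^{-\gamma}+h(t)$ as in the definition of the norm.

Suppose first that $\A<\A_S$, and take $\vartheta=\A$. By \eqref{gbound}, the inner integral is $\lesssim\|f\|_{L^{\A+1}}^\A\la2T-t\ra^{-\gamma}$. Since $\A\gamma<1$ and $\gamma<1$, the term $M\la t\ra^{-\gamma}$ contributes $O(M^\A T^{\omega-\gamma})$. By H\"older's inequality, the term $h$ contributes
\[
\lessapprox M^\A\,T^{-\A\tau\gamma+(1-\gamma-\A\gamma/2)_+}=M^\A T^{\omega-\gamma};
\]
the equality is the reason for our choice of $\tau$.

Suppose next that $d=1$ and $\A_S\le\A<4$, and take $\vartheta=(\A-2)/(2\gamma)$. By interpolation and \eqref{gbound}, the inner integral is
\[
\le\|f\|_{L^2}^{\A-\vartheta}\|f\|_{L^{\A+1}}^\vartheta\|g\|_{L^\infty}\lesssim\e^{\A-\vartheta}\|f\|_{L^{\A+1}}^\vartheta\la2T-t\ra^{-1/2}.
\]
Here $\vartheta\gamma<1$, $\vartheta/q<1/2$ and $\tau=1/2$. So both terms contribute $O(\e^{\A-\vartheta}M^\vartheta T^{1/2-\vartheta\gamma})$. Since $1/2-\vartheta\gamma=(3-\A)/2=\omega-\gamma$, this proves \eqref{pairing}.

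We apply \eqref{pairing} to $w$, with $M=C\e$, and to $z$, with $M$ given by \eqref{Ebound}. Since $|N(u)-N(w)|\lesssim|w|^{\A-1}|z|+|z|^\A$, H\"older's inequality with respect to the measure $|g|\,dx\,dt$ yields
\[
\int_0^{2T}\!\!\int|N(u)-N(w)|\,|g|\,dx\,dt\lesssim\e^\A T^{\omega-\gamma-c'},
\]
where $c'>0$ depends only on $d$, $\A$ and $\mu$.

\textbf{Step 3. Conclusion.}
Let $\mathcal I=\int_0^{2T}\la N(U(t)\psi),g(t)\ra\,dt$. By the Duhamel formula and Step 2,
\[
\la u^\e(2T),G\ra=\e\la U(2T)\psi,G\ra+i\lambda\e^\A\mathcal I+O(\e^\A T^{\omega-\gamma-c'}).
\]
Take $\e=T^{-\mu}$. The linear term drops out of the combination
\[
\la u^\e(2T),G\ra-2\la u^{\e/2}(2T),G\ra=i\lambda(1-2^{1-\A})\e^\A\mathcal I+O(\e^\A T^{\omega-\gamma-c'}).
\]
By Proposition \ref{first} we can choose $\psi$ so that $|\mathcal I|\ge T^{\omega-\gamma-\eta'}$, with $\eta'=\frac12\min\{\eta,c'\}$. Then one of the two data $\e\psi$ and $\e\psi/2$ has the required property.
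\end{proof}

\subsection{Generic data}
\begin{prop}\label{generic}
Assume \eqref{range}, and let $b_0=\gamma-\omega+\A\mu_0$. For generic $\phi\in W^{k,1}$,
\[
\limsup_{t\to\infty}t^b\|u(t)\|_{L^r}=\infty\qquad\text{for all }b>b_0\text{ and }2\le r\le\infty .
\]
\end{prop}

\begin{proof}
We use a standard stability estimate. Let $u$ solve \eqref{NLS}, and let $\tilde u$ solve the same equation up to an error $R$. Suppose that both are bounded in $H^1$. By \eqref{decay} and the Sobolev embedding, $e(t)=\|u(t)-\tilde u(t)\|_{L^{\A+1}}$ satisfies
\[
e\lesssim\|u(0)-\tilde u(0)\|_{H^1}+\mathcal K\big(\|R\|_{L^{(\A+1)/\A}}\big)+\mathcal Ke,
\]
with a constant depending on the $H^1$ bounds. By Gronwall's lemma for weakly singular kernels, $e$ is small on a given bounded interval if the first two terms are uniformly small there. In particular, $\phi\mapsto u(t)$ is continuous from $H^1$ to $L^{\A+1}$.

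For $b>b_0$ and $j\in\mathbb N$, let $\mathcal O_{b,j}$ be the set of $\phi\in W^{k,1}$ such that
\[
t^b\,|\la u(t),G_1(\cdot-x_0)\ra|>j\qquad\text{for some }t>j\text{ and }x_0\in\R^d .
\]
This set is open. We show that it is dense. Let $\phi_0\in W^{k,1}$, with solution $u_0$. Choose $\mu>\mu_0$ and $\eta>0$ with $\gamma-\omega+\A\mu+\eta<b$. Let $\phi_T$ and $u_T$ be given by Proposition \ref{main} with $G=G_1$. Fix $T>j$ so large that $\|\phi_T\|_{W^{k,1}}$ is as small as we wish and $(2T)^b|\la u_T(2T),G_1\ra|>2j$.

Let $u$ be the solution with data $\phi_0+\phi_T(\cdot-x_0)$. The function $\tilde u=u_0+u_T(\cdot-x_0)$ solves the equation up to the error
\[
R=\lambda\big(N(\tilde u)-N(u_0)-N(u_T(\cdot-x_0))\big).
\]
Its $L^{(\A+1)/\A}$ norm is bounded uniformly in $t$ and $x_0$. For each $t$ it tends to $0$ as $|x_0|\to\infty$, as one sees by approximating $u_0(t)$ and $u_T(t)$ in $L^{\A+1}$ by compactly supported functions. By H\"older's inequality in time and dominated convergence, $\mathcal K(\|R\|_{L^{(\A+1)/\A}})\to0$ uniformly on $[0,2T]$. Hence $\|u(2T)-\tilde u(2T)\|_{L^{\A+1}}\to0$, and so
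\[
\la u(2T),G_1(\cdot-x_0)\ra\to\la u_T(2T),G_1\ra\qquad(|x_0|\to\infty).
\]
Thus $\phi_0+\phi_T(\cdot-x_0)\in\mathcal O_{b,j}$ for large $|x_0|$.

By Baire's theorem, the intersection of the $\mathcal O_{b,j}$ over rational $b>b_0$ and $j\in\mathbb N$ is a dense $G_\delta$ set. It remains to note that $|\la u(t),G_1(\cdot-x_0)\ra|\le\|u(t)\|_{L^r}\|G_1\|_{L^{r'}}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Here $\omega>0$ and \eqref{range} holds.

For (i), use \eqref{mu0} to choose $\mu_0<\mu<\omega/(\A-1)$, and then choose $0<\eta<\omega-(\A-1)\mu$. The data given by Proposition \ref{main} with $G=G_1$ tend to zero as $T\to\infty$, and
\[
\frac{(2T)^\gamma\|u(2T)\|_{L^{\A+1}}}{\|\phi\|_{W^{k,1}}}\gtrsim T^{\omega-(\A-1)\mu-\eta}\to\infty .
\]

For (ii), we get from \eqref{mu0} and \eqref{ident}
\[
b_0<\gamma+\frac\omega{\A-1}<\sigma_c\le\sigma(p)\qquad(1\le p\le p_c).
\]
So Proposition \ref{generic} applies with $b=\sigma(p)$ and $r=p'$. The statement about $U(-t)u(t)$ follows from \eqref{decay}.

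If $d=1$, then $\A>3$, $\tau=1/2$ and $\omega<\gamma$. Hence $\varrho=\omega/2$ and
\[
b_0=\gamma-\frac{(\A-3)\,\omega}{2(\A-1)}<\gamma\le\sigma(p)\qquad\Big(1\le p\le\frac{\A+1}\A\Big).
\]
The same argument therefore covers this larger range of $p$. \qed

\subsection{Proof of Theorem \ref{T2}}
For $d=1$ and $\A_S\le\A<4$ we have $\mu_0=0$ and $b_0=\gamma-\omega=(\A-3)/2$. So (ii) is Proposition \ref{generic}.

For (i), let $\e=\|\phi\|_{L^1\cap H^1}$ and $\sigma=\frac12-\frac1r$. Interpolating \eqref{Strauss} with the conservation of mass gives
\[
\|u(t)\|_{L^\rho}\lesssim\e\la t\ra^{-(\frac12-\frac1\rho)},\qquad2\le\rho\le\A+1 .
\]
This is the assertion when $r\le\A+1$, since then $\sigma\le\gamma<(\A-3)/2$. If $r>\A+1$, then $\rho=\A r'$ lies in $[2,\A+1]$. By \eqref{decay},
\[
\|u(t)\|_{L^r}\lesssim\e t^{-\sigma}+\e^\A\int_0^t(t-s)^{-\sigma}\la s\ra^{\sigma-\frac{\A-1}2}\,ds .
\]
For $t\ge2$ the integral is $O(t^{-\sigma}+t^{-(\A-3)/2})$, with an additional factor $\log t$ if $\sigma=(\A-3)/2$. \qed

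\section{Proof of Theorem \ref{T3}}
Again $\omega>0$ and \eqref{range} holds. Write $\sigma=\sigma(p)$. For $R>0$, the function
\[
u_R(t,x)=R^{2/(\A-1)}u(R^2t,Rx)
\]
is also a solution. For $t_R=2T/R^2$ it satisfies
\begin{equation}\label{scal}
\begin{aligned}
\|u_R(0)\|_{L^p}&=R^{\sigma_c-\sigma}\|u(0)\|_{L^p},\\
t_R^\sigma\|u_R(t_R)\|_{L^{p'}}&=R^{\sigma_c-\sigma}(2T)^\sigma\|u(2T)\|_{L^{p'}} .
\end{aligned}
\end{equation}

\noindent\textit{Proof of (i).}
The assumption on $p$ means that $\sigma>\gamma$. Let $\mu=\omega/(\A-1)$. Then $\mu>\mu_0$ by \eqref{mu0}, $\mu=(\sigma_c-\gamma)/2$ by \eqref{ident}, and $\omega-\A\mu=-\mu$. Take $u$ from Proposition \ref{main} with $G=G_1$, and let $R=T^{1/2+\eta}$. Then $t_R\to0$ as $T\to\infty$. By \eqref{scal},
\begin{align*}
\|u_R(0)\|_{L^p}&\lesssim R^{\sigma_c-\sigma}T^{-\mu}=T^{-(\sigma-\gamma)/2+O(\eta)},\\
t_R^\sigma\|u_R(t_R)\|_{L^{p'}}&\gtrsim R^{\sigma_c-\sigma}T^{\sigma-\gamma-\mu-\eta}=T^{(\sigma-\gamma)/2+O(\eta)} .
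\end{align*}
Fix $\eta$ small and let $T\to\infty$. The statement about $U(-t)u(t)$ follows from \eqref{decay}.

\medskip
\noindent\textit{Proof of (ii).}
Let
\[
\mu_1=\frac{(\A+1)\,\omega}{\A(\A-1)} .
\]
Then $\mu_1>\mu_0$ by \eqref{mu0}. By \eqref{ident}, $\A\mu_1=\sigma_c+\omega-\gamma$ and $\sigma_c-\mu_1=1/\A$. Since $\sigma>1/\A$, we can choose $\mu\in(\mu_0,\mu_1)$ with $\mu_1-\mu<\sigma-1/\A$, and then $0<\eta<\A(\mu_1-\mu)$. Take $u$ from Proposition \ref{main} with $G=G_2$, and let $R=T$. Then $t_R=2/T$ and, as $T\to\infty$,
\begin{align*}
\|u_R(0)\|_{L^p}&\lesssim T^{\sigma_c-\sigma-\mu}=T^{1/\A-\sigma+\mu_1-\mu}\to0,\\
|\la u_R(t_R),\Gamma\ra|&=T^{\sigma_c}|\la u(2T),G_2\ra|\ge T^{\A(\mu_1-\mu)-\eta}\to\infty .
\end{align*}
This completes the proof. \qed

\section{Proof of other results}
\noindent\textit{Proof of Corollary \ref{C1}.}
In both cases $\A<\A_S$ and $\A\ne3$. In case (i) we have $p_c>1$ and $\sigma(p_c)=\sigma_c=1/\A+\mu_1>1/\A$. In case (ii) we have $\sigma(1)=d/2>1/\A$. So Theorem \ref{T3} (ii) applies. It gives data tending to $0$ in $L^p$ for which $\sup_{0\le t\le t_0}|\la u_n(t),\Gamma\ra|\to\infty$. \qed

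\end{document}
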